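# Topological Order across a Slip Plane in the Three-Dimensional Bragg Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two halves of a randomly pinned flux-line array are joined along a plane in which dislocation loops of any number, shape and Burgers vector may form. We prove that the halves stay locked at low temperature whenever the Larkin length exceeds a fixed multiple of the layer spacing. The main step is a Gaussian area law for the pinning free energy of a dislocation. The elastic modulus is finite, but the proof requires an arbitrarily weak algebraic tail in the elastic couplings.

---

Point disorder destroys the translational order of a flux lattice [1]. When dislocations are excluded, the remaining state is believed to be a Bragg glass, with logarithmically growing displacements [2]. Its survival in the presence of dislocations is a delicate matter. A loop of size $L$ costs an elastic energy $L\ln L$, while the pinning energy is already of order $L$ before the shape of the loop is optimized.

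Kierfeld, Nattermann and Hwa [3] cut the array into two elastic halves and allowed dislocations in the contact plane. A scaling argument for one fractal loop suggested that the halves lock, and variational calculations gave a Lindemann criterion [3,4]. Fisher [5] pointed out that nearly smooth loops are more dangerous than fractal ones. His approximate renormalization group, which assumes roughly independent pieces of domain wall, also predicts stability, as do simulations [6]. None of these arguments is a proof. The rigorous estimates of Ref. [7] allow pinning energies as large as $L^{3/2}$. A similar marginal competition has been settled for a long-range random-field Ising model [8], but there the disorder is independent and lies in the plane itself. Here it acts through a three-dimensional glass.

In this article we prove locking for the full interacting gas of loops in the contact plane, at positive temperature and for any form of the periodic pinning potential. We first bound the pinning free energy of a prescribed displacement of the dislocations. We then optimize over shapes, and finish with a Peierls argument in the manner of Ding and Zhuang [9].

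The sites are $x=(x_\parallel,z)$, with $x_\parallel\in\mathbb Z^2$ and $z\in\mathbb Z+\frac12$. The displacement $\phi_x$ is measured in vortex spacings, and the elastic energy is $D/2$, where

$$D(\phi,n)=\sum_{\{x,y\}}J_{xy}(\phi_x-\phi_y)^2+\sum_{x_\parallel}\big(\phi_{x_\parallel,1/2}-\phi_{x_\parallel,-1/2}-n_{x_\parallel}\big)^2 .\tag{1}$$

The first sum runs over pairs in the same half. The second is the Villain form of the contact interaction of Ref. [3]. The *slip* $n$ takes arbitrary integer values, and its level lines are the dislocations. With $\bar y$ the mirror image of $y$, we take $J_{xy}=J(x-y)+J(x-\bar y)$ and

$$J(x)=\delta_{|x|,1}+\kappa\,|x|^{-5}\ln^{-2}(1+|x|),\qquad\kappa>0 .\tag{2}$$

Since $\sum J(x)|x|^2<\infty$, the elasticity at long wavelengths is the ordinary $(\nabla\phi)^2$.

The pinning energy is $\sum_{x\in\Lambda}W_x(\phi_x+a_x)$, where $\Lambda$ is any finite set. The $W_x$ have period 1 and $|W_x'|\le g$. The phases $a_x$ are independent and uniform. The slip is set to zero outside a square, which is then sent to infinity along any convergent subsequence. We write $\mathbb P$ for the combined disorder and thermal probability.

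**Theorem.** *For every $\kappa,\varepsilon>0$ there are $g_0,T_0>0$ such that the following holds for $g\le g_0$, $0<T\le T_0$, every $\Lambda$ and every $L\ge1$. Let $\mathcal E_L$ be the event that $|n_0|\ge L$, or that a connected region of $\{n\ge1\}$ or $\{n\le-1\}$ of diameter at least $L$ contains or surrounds the origin. Then, with $c=c(\kappa)>0$,*

$$\mathbb P(\mathcal E_L)\le\varepsilon\,e^{-c(\ln L)^{3/2}} .\tag{3}$$

Throughout, $T\le1$, length scales are powers of 2, and constants hidden in $\lesssim$ depend only on $\kappa$. The strength $g$ is arbitrary until stated otherwise.

We begin with the pure system. Let $h_m$ minimize $D(\cdot,m)$, and let $Q(m)$ be the minimum. The dispersion $\Omega(k)=\sum J(x)(1-\cos k\cdot x)$ obeys $\Omega\asymp k^2$ and $|\nabla^j\Omega|\lesssim|k|^{2-j}$. Put

$$\gamma_z(q)=\frac1\pi\int_{-\pi}^{\pi}\frac{\cos(zk)\cos(k/2)}{\Omega(q,k)}\,dk .$$

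By reflection, $Q$ has symbol $1/(1+2\gamma_{1/2})\asymp|q|$, and $h_m=\operatorname{sgn}(z)\,p_z*m$ with $\hat p_z=\gamma_z/(1+2\gamma_{1/2})$. This multiplier is $\frac12+O(|zq|)$ and decays rapidly for $|zq|\gg1$. A dyadic decomposition in $q$ gives

$$\sum_xp_z(x)=\tfrac12,\qquad|\nabla^jp_z(x)|\lesssim|z|^{1-j}(|z|+|x|)^{-3}\quad(j\le2),\tag{4}$$

$$Q(m)=\sum_{\{x,y\}}\Phi(x-y)(m_x-m_y)^2,\qquad|x|^{-6}\lesssim\Phi(x)\lesssim|x|^{-3}.\tag{5}$$

The lower bound holds because $\Phi=2p_{1/2}$ is twice the Green function of a killed random walk, so that $\Phi\gtrsim J$.

Without pinning, $\phi-h_n$ is Gaussian and $n$ has weight $e^{-Q(n)/2T}$. Laplace transforms are bounded by their Gaussian values, since a theta function is maximal at the origin. This gives the tightness and uniform integrability needed for the infinite-plane limit.

Let $F(a)$ be the free energy relative to the pure system, and write $\Delta_\psi F=F(a+\psi)-F(a)$. Translating $(\phi,n)$ by $(\psi,m)$, with $m$ integer, gives the statistical symmetry [10]

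$$\Big\langle e^{[D(\phi,n;\psi,m)-D(\psi,m)/2]/T}\Big\rangle_a=e^{-\Delta_\psi F/T},\tag{6}$$

where $D(\cdot\,;\cdot)$ is the bilinear form. Define the elastic force $f$ by $f\cdot\psi=D(\phi,n;\psi,0)$. Then $\nabla F=-\langle f\rangle$, and Jensen's inequality gives

$$\Delta_\psi F\le-\langle f\rangle\cdot\psi+\tfrac12D(\psi,0).\tag{7}$$

Optimizing over loops requires large-deviation estimates, which we express through entropy. The symbol $E$ denotes the mean under *any* law whose relative entropy with respect to $\mathbb P$ is at most $p$, where $p\ge1$. We use three standard facts:

- $EX\le p+\ln\int e^X\,d\mathbb P$.
- Conditioning on a discrete variable raises the mean relative entropy by at most its Shannon entropy.
- Shifting $a$ does not change the entropy of its law.

A *bump* of size $w$ is a function supported near a cell of the $w$-grid, with $|\nabla^jb|\le w^{-j}$ for $j\le2$. Lattice functions are interpolated smoothly where needed. The *amplitude* $\xi(b)=f\cdot b/w$ measures the displacement on scale $w$. Let $H_N$ be the best constant in

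$$E\sum_{i\in I}\xi(b_i)^2\le H_N^2\big(\tau^2|I|+p/\tau\big),\qquad1\le\tau\le w\le2^N,\tag{8}$$

for bumps of size $w$ on distinct cells in the slab $|z|\le2^N$. We take $\tau=1$ unless stated otherwise. Set

$$\mathcal H=1+\sup_{N\ge3}H_N/\ln^2N,\qquad H=\mathcal H\ln^2N .$$

Then $\mathcal H$ is finite, because the Gibbs measure has a bounded density relative to the pure one. Our first goal is to show that $\mathcal H\lesssim1$, uniformly in $\Lambda$, $g$ and $T$.

Choose even lattice mollifiers $\eta_s$ of range $O(s)$, with $\eta_1=\delta$ and $\hat\eta_s=1+O(s^4k^4)$. They give the decomposition

$$\psi=\eta_r*\eta_r*\psi+\sum_{s<r}(\eta_s+\eta_{2s})*\psi_s,\qquad\psi_s=(\eta_s-\eta_{2s})*\psi .\tag{9}$$

For a cell $i$ of size $r$, let $e_{i,s}(f)$ be the average of $(s^2\eta_s*f)^2$ over an $O(r)$ neighborhood of the cell, and put $\Gamma_i(f)=r^2\sum_{s\le r}e_{i,s}(f)$. Applying (8) to each residue class of sites modulo $s$ gives

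$$E\sum_{i\in I}e_{i,s}(f)\lesssim H^2\big(|I|+(s/r)^3p\big).\tag{10}$$

The form $\Gamma_i$ controls the force on a randomly placed block. Let $S$ have diameter $O(r)$ and surface area $O(r^2)$. Place it near cell $i$ by a random translation, rotation and dilation, with bounded density in units of $r$. Then, for any bump $\chi$ of size $r$,

$$\operatorname{mean}_S\,(f\cdot\chi1_S)^2\lesssim\Gamma_i(f).\tag{11}$$

Indeed, the area bound implies $\int_{|k|\asymp K}|\hat1_S|^2\lesssim r^2/K$. Hence the mean of $|\hat1_S(k)|^2$ is $\lesssim r^2(|k|+1/r)^{-4}$, and its lattice aliases are summable. Plancherel's theorem in the translation bounds the left side of (11) by $r^{-1}\|\chi f\|_{-2}^2$, where the squared norm has weight $(|k|+1/r)^{-4}$. Finally, (9) and Cauchy–Schwarz bound $(f\cdot u)^2$ by $C r\Gamma_i(f)\|u\|_{+2}^2$ for $u$ supported near the cell. Duality gives (11).

Next we estimate $\Delta_\psi F$. Since $F$ is periodic, any integer function may be subtracted from $\psi$. We choose that function at random, an idea related to randomized rounding and discrepancy theory [11].

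The rounding uses a random partition on the scale $r'=r/N^{C_0}$, with $C_0$ a large constant. A *rough ball* is the set

$$\Big\{x:\ |x|\le1+N^{-2}\sum_{j=1}^{2N}2^{-j}U_j(2^jx)\Big\}.$$

The $U_j$ are independent smooth fields with bounded derivatives, finite range of dependence, and marginals uniform on $[0,1]$. The surface area of this set is bounded. Near each point $i$ of $r'\mathbb Z^3$ place an independent rough ball, using a random similarity of smooth density with dilation between $3r'$ and $4r'$. Order the balls by a periodic coloring, and let $P_i$ be ball $i$ with the earlier balls removed. The $P_i$ partition space, and $\pi_i(x)=\operatorname{Prob}(x\in P_i)$ is smooth on scale $r'$.

We say that $\psi$ has *area $A$ at scale $r\le2^N$* if, modulo integers,

$$\psi\equiv\sum\alpha\,b+\sum_i\chi_i\,(1_{P_i}-\pi_i),\tag{12}$$

with all terms supported in $|z|\lesssim2^N$ and the following properties.

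- The first sum has $O(1)$ bumps per cell of each size $s\le r$, with $|\alpha|\lesssim1$ and $\sum|\alpha|s^2\lesssim A$. It may depend on the partition.
- The second sum has $O(A/r'^2)$ terms, with bounded multiples $\chi_i$ of bumps of size $r'$. It is absent if $r'<1$.

The term of size $s$ in (9) contributes area $\|\psi_s\|_1/s$. In particular, a bounded function of total variation $O(A)$, supported on $O(A/r^2)$ cells of size $r$, has area $NA$.

**Lemma 1.** *Let $X(a)$ be smooth and periodic. Suppose that $\nabla X$ obeys (8) with $\tau=1$ and constant $O(H)$. Suppose also that, for cells of any size $s\le r$ and some $\sigma\ge H$,*

$$E\sum_{i\in I}\Gamma_i(\nabla X)\lesssim\sigma^2s^2(|I|+p).\tag{13}$$

*If $\psi$ has area $A$ at scale $r$, then for integers $t\ge1$*

$$|E\,\Delta_{t\psi}X|\lesssim\sigma\sqrt t\,\ln(2t)\,\sqrt{p(A+r^2p)} .\tag{14}$$

*Proof.* Add $t$ independent copies of (12). Call the total of the first sums $v$, and that of the second sums $\zeta$. We apply these two shifts in succession.

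For $v$, condition on the partitions. Let $\vartheta_s$ be the normalized indicator of a ball of radius $s$. Telescoping $\vartheta_s*\vartheta_s$ writes a bump of size $w$ as a superposition of balls of radii $s\le w$, with density of centers $\lesssim s^{-3}(s/w)^2$. Thus $v=\int1_S\,d\lambda(S)$ for a signed measure $\lambda$. Let $\partial_S$ be the derivative along $1_S$. By (11), and (13) applied to the level sets of $|\alpha|$,

$$E\int(\partial_SX)^2\,d|\lambda|\le\mathcal V:=Ct\sigma^2(A+r^2p).$$

Evolve the density $\mu$ of $a$ with the generator $\int\partial_S^2\,d|\lambda|$. Its entropy decreases at the rate $\mathcal I=\iint(\partial_S\mu)^2/\mu\;da\,d|\lambda|$. Hence $\mathcal I\le p$ at some time in $[0,1]$. The means of $X$ and $X(\cdot+v)$ change at rates at most $\sqrt{\mathcal{IV}}$, so by at most $\sqrt{p\mathcal V}$ up to that time.

Now let $\mu_S(a)=\min_\theta\mu(a+\theta1_S)$. The orbit is a circle of length 1, so

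$$\int\mu_S\,\partial_SX=0,\qquad\int\frac{(\mu-\mu_S)^2}{\mu}\le4\int(\sqrt\mu-\sqrt{\mu_S})^2\le\int\frac{(\partial_S\mu)^2}{\mu}.$$

Cauchy–Schwarz gives $|\int\mu\,\partial_vX|\le\sqrt{p\mathcal V}$, and the same holds for every translate of $\mu$. Therefore $|E\Delta_vX|\le3\sqrt{p\mathcal V}$.

For $\zeta$, write $\Delta_\zeta X=\int_0^1\nabla X(a+\theta\zeta)\cdot\zeta\,d\theta$. The joint law of $a'=a+\theta\zeta$ and the partitions has entropy at most $p$ relative to the product law. So we must bound $E\sum Z_i$, where

$$Z_i=\nabla X(a')\cdot\chi_i(1_{P_i}-\pi_i).$$

There are $n'\lesssim tA/r'^2$ terms. After splitting them into $O(1)$ colors, they are independent and centered under the product law, given $a'$. Let $E'$ denote this conditional mean.

We first obtain a crude bound. For independent centered variables $Y$, the inequality $e^{y-y^2/2}\le1+y+y^2/2$ yields, as in Ref. [12],

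$$E\sum Y\lesssim\Big[p\,E\sum(Y^2+E'Y^2)\Big]^{1/2}.$$

Reveal the similarities, then $U_1,U_2,\dots$ until $2^{-j}r'\asymp1$, and then everything else. The $j$th martingale increment of $1_{P_i}$ is a sum of $O(N^C4^j)$ bumps of size $\max(1,2^{-j}r'/N^2)$. Given the past, it has range of dependence $O(2^{-j}r')$. Cut it into pieces of that size, apply the last inequality color by color, and use (8). Summing over $j$, we get for any subset $I$ of terms and any signs

$$E\sum_{i\in I}\pm Z_i\lesssim N^CHr'\sqrt{p(|I|+tp)} .\tag{15}$$

Put $V=C'N^CHr'\sqrt t\,\ln(2+n'/p)$, and take $I=\{i:|Z_i|>V\}$, of mean size $k$. This set and its signs have Shannon entropy $\lesssim(k+p)\ln(2+n'/p)$. For large $C'$, (15) gives

$$Vk\le E\sum_{i\in I}|Z_i|\le V(k+p)/2 .$$

The large terms therefore contribute at most $Vp$. The same argument with freshly sampled partitions bounds the shift of the mean caused by removing them.

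For the remaining terms, Bernstein's inequality gives the bound $C[p\,E\sum E'Z_i^2]^{1/2}+CVp$. Only $O(1)$ balls determine $P_i$, and their joint law is dominated by one obtained by applying a common random similarity. Hence (11) gives $E'Z_i^2\lesssim\Gamma_i(\nabla X)$. Using (13), and taking $C_0$ large, we obtain (14). ∎

By (10), the lemma applies to $X=F$ with $\sigma=\sqrt N\,H$. The factor $\sqrt N$ is too large to decide the stability of a dislocation, but it provides a useful preliminary bound.

To use it, we convert bounds on free energies into bounds on amplitudes, in the spirit of Ref. [7].

**Lemma 2.** *Let $\xi_i$ be linear functionals attached to well-separated cells of size $w$, and let $\nu,\sigma\ge1$. Suppose that for each $i$ and dyadic $t\ge1$ there is a test pair $(\psi,m)$ near cell $i$, possibly random, such that on average*

$$D(\phi,n;\psi,m)=tw\,\xi_i,\qquad D(\psi,m)\lesssim\nu t^2w .$$

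*Suppose that signed sums of such pairs with the same $r=\max(1,w/t)$ satisfy $|E\Delta_\psi F|\lesssim\sigma[p(w^2\sum t+r^2p)]^{1/2}$. Then the $\xi_i$ obey (8) with constant $O(\nu\sigma^{2/3})$.*

*Proof.* Let $t_0\asymp C_2\tau\sigma^{2/3}$. Take $t_i=0$ if $|\xi_i|<C_1\nu t_0$. Otherwise take the largest dyadic $t_i\le|\xi_i|/(C_1\nu)$, and give the test pair the sign of $\xi_i$. Put $\Xi=E\sum t_i^2$. Conditioning on these choices raises the entropy to $p'\lesssim p+|I|+\Xi/t_0^2$.

Apply the entropy inequality to (6) for the sum of all the test pairs, and shift one value of $r$ at a time. For large $C_1$, Cauchy–Schwarz over the dyadic values of $t$ gives

$$\Xi\lesssim\sigma\sqrt{p'\Xi/t_0}+\sigma p'/\tau .$$

So $\Xi\lesssim\sigma^{4/3}p'/\tau$. For large $C_2$, the term $\Xi/t_0^2$ in $p'$ is absorbed on the left. Finally, $E\sum\xi_i^2\lesssim\nu^2(t_0^2|I|+\Xi)$. ∎

As a first application we control $\phi$ itself, including the strain produced by the dislocations. Extend $\phi$ evenly from the upper half, and let $\mathcal L$ be the operator with symbol $\Omega$. Consider

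$$\xi^+(b)=w^{-1}\sum_{z>0}b\,\mathcal L\phi ,$$

where $b$ may touch the plane. Let $\Theta_y$ be the integer-part function mollified over a width $y$. With $U$ uniform on $[0,1]$, take

$$\psi=\Theta_y(tb+U)-\Theta_y(U),\qquad y=(z-\tfrac12)\,t/w,$$

in the upper half, and $\psi=0$ in the lower half. Its boundary value $m$ is an integer, and its mean is $tb$.

Its mean energy is $\lesssim t^2w+Ntw$, the second term coming from the dislocation cores. Subtracting $\lfloor tb+U\rfloor$ leaves a bounded function with mean total variation $\lesssim tw^2$. Lemmas 1 and 2 therefore show that $\xi^+$ obeys (8) with constant $O(\mathcal HN^C)$. The same holds in the lower half.

For a cube $\mathsf U$ of size $u$, define

$$Y_{\mathsf U}=\sum_{R\ge u}(u/R)^2\operatorname{osc}_R\phi ,$$

where the oscillation is taken within distance $CR$ of $\mathsf U$, in the same half. For cubes of bounded overlap in the slab $|z|\lesssim2^N$,

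$$E\sum_{\mathsf U\in I}Y_{\mathsf U}\lesssim\mathcal HN^C(|I|+p).\tag{16}$$

To see this, write $\phi_s=(\eta_s-\eta_{2s})*\phi$ as a convolution with $\mathcal L\phi$. The kernel has symbol $(\hat\eta_s-\hat\eta_{2s})/\Omega$. Hence $\phi_s$ and $s\nabla\phi_s$ are sums of amplitudes $\xi^+$, with weight $\lesssim(1+|j|)^{-4}$ for the cell displaced by $sj$. Selecting the point of the maximum costs entropy $O(\ln R)$ per cube.

If each cell is used at most $k$ times, (8) bounds the sum of the amplitudes by $[\,|I|(\tau^2|I|+kp/\tau)]^{1/2}$ times the constant in (8). There are two cases.

- For $s\le R$, take $k\lesssim(R/u)^3$ and $\tau=1$. This gives a factor $(R/u)^{3/2}$.
- For $s>R$, take $k\lesssim s^2\min(s,2^N)/u^3$ and $\tau\asymp k^{1/3}$. With the gradient factor $R/s$, this gives $(R/u)\min(1,2^N/s)^{1/3}$.

Both contributions are summable against $(u/R)^2$, up to a power of $N$. This proves (16).

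We can now remove the factor $\sqrt N$. It arises because each of the $N$ octaves contributes to $\Gamma_i$. The next lemma shows that the short-scale structure hardly changes under a slowly varying shift. This is the essential use of $\kappa>0$.

**Lemma 3.** *Suppose that $|\nabla^j\psi|\lesssim\min(r,|z|)^{-j}$ for $j=1,2$ in each half. Then $X=\Delta_{t\psi}F$ satisfies (13) with $\sigma^2=H^2\ln(N\mathcal Ht)$.*

*Proof.* Consider cells of size $s\le r$. Let $M\asymp(N\mathcal Ht)^{C_3}$ with $C_3$ large, and put $u=s/M$ and $\rho=s/M^3$. By (10), the $O(\ln M)$ octaves above $\rho$ are harmless. So are the sites within $Cu$ of the plane, which form a fraction $O(1/M)$ of a cell.

Cover the remaining sites by the central quarters of cubes $\mathsf U$ of size $u$. Let $y_{\mathsf U}(f)$ be the average of $\sum_{s'\le\rho}(s'^2\eta_{s'}*f)^2$ over the central quarter. It suffices to prove, for this family $I'$ of cubes,

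$$E\sum_{\mathsf U\in I'}y_{\mathsf U}\big(\langle f\rangle_{a+t\psi}-\langle f\rangle_a\big)\lesssim|I'|+p .\tag{17}$$

After coloring, the cubes are disjoint. Let $b_{\mathsf U}\ge0$ be a smooth cutoff supported in $\mathsf U$ and equal to 1 on $\mathsf U/2$. Compare both states with the state of disorder $a+10M\sum b_{\mathsf U}$. In either comparison the two disorders differ on $\mathsf U$, modulo integers, by a function $\tilde\psi$ supported in $2\mathsf U$. It satisfies

$$|\nabla^j\tilde\psi|\lesssim Mu^{-j},\qquad\tilde\psi\ge9M\ \text{on }\mathsf U/2,\qquad\tilde\psi\le M\ \text{outside }\mathsf U .$$

Condition on the two samples $\phi,\phi'$ outside $\mathsf U$. Let $\tilde\phi=\phi'+\tilde\psi-k$, where $k$ is the integer nearest to $\phi'-\phi+4M$ at a fixed adjacent site. Put $\delta=\tilde\phi-\phi$. On $\mathsf U$ the fields $\phi$ and $\tilde\phi$ feel the same pinning, and $\tilde\phi$ feels an additional force $O(M/u^2)$.

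Suppose that both quantities $Y_{\mathsf U}$, computed from the exterior sites only, are at most $M$. Then $\delta<0$ on $2\mathsf U\setminus\mathsf U$, and $\sum_{y\notin\mathsf U}J_{xy}(\delta_y)_+\lesssim M/u^2$ for $x\in\mathsf U$.

Let $G$ vanish on the negative axis and have slopes $1,0,1,0,\dots$ on successive unit intervals. On $\mathsf U$ make the replacement

$$(\phi,\tilde\phi)\mapsto\big(\phi+G(\delta),\ \tilde\phi-G(\delta)\big).$$

This combines midpoint rounding with cluster swapping [13]. Either $G(\delta)$ or $\delta-G(\delta)$ is an integer, so the total pinning energy is unchanged.

The energy of a bond inside $\mathsf U$ drops by $J_{xy}\nabla G\,(\nabla\delta-\nabla G)\ge0$, where $\nabla$ is the difference across the bond. If $\delta\ge0$ at both ends, the drop is at least $J_{xy}[(\nabla\delta)^2-1]_+/4$. The bonds leaving $\mathsf U$ and the additional force together cost at most $CMu^{-2}\sum_{\mathsf U}\delta_+$.

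To control the thermal entropy, we use the Knothe coupling, as in Ref. [14]. Generate both fields site by site from common uniform variables, using conditional quantiles. The old and new fields are then increasing triangular functions of these variables. At each site the replacement either keeps or exchanges the two diagonal derivatives, so the total entropy is unchanged. By the Gibbs variational principle, the mean energy cannot decrease.

Call the coupled pair *good* if $Y_{\mathsf U},Y'_{\mathsf U}\le M$. Then $0\le\delta\lesssim M$ on $\mathsf U/2$. Since $J\gtrsim\rho^{-5}N^{-2}$ up to distance $\rho$, we obtain

$$\Big\langle1_{\rm good}\operatorname*{avg}_{x,y\in\mathsf U/2,\ |x-y|\le\rho}(\delta_x-\delta_y)^2\Big\rangle\lesssim1+N^2(\rho/u)^2M\big(M+\langle Y_{\mathsf U}+Y'_{\mathsf U}\rangle\big).\tag{18}$$

For a good pair, $f'-f=\mathcal L(\chi\delta)+O(M/u^2)$ near the central quarter, where $\chi$ is a smooth cutoff in $\mathsf U/2$. Also $\sum_{s'\le\rho}|s'^2\Omega\,\hat\eta_{s'}|^2\lesssim\min(1,\rho^2k^2)$. By Plancherel's theorem, the right side of (18) therefore bounds $\langle1_{\rm good}\,y_{\mathsf U}(f'-f)\rangle$ as well. With (16), its sum over cubes is $\lesssim|I'|+p$.

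The expected number of bad pairs is $\lesssim\mathcal HN^C(|I'|+p)/M$. Apply (10) to the random set of cubes on which $y_{\mathsf U}(f)>C''NH^2$, with $C''$ large. It shows that these cubes contribute in total $\lesssim H^2(\rho/u)^3(|I'|+p)$. The same holds for $f'$. Apart from these contributions, each bad pair adds $O(NH^2)$. For large $C_3$ the bad pairs are negligible, and Jensen's inequality gives (17). ∎

Since $F$ is bounded, we have the identity

$$\Delta_\psi F=-\sum_{t=1,2,4,\dots}\frac1{2t}\,\Delta_{t\psi}\Delta_{t\psi}F .$$

Lemmas 1 and 3 make the series converge. A shift of area $A$ that satisfies the hypothesis of Lemma 3 thus obeys

$$|E\Delta_\psi F|\lesssim H\sqrt{\ln(N\mathcal H)}\ \sqrt{p(A+r^2p)} .\tag{19}$$

For $r=1$ this follows directly from Lemma 1, without any smoothness hypothesis.

We apply (19) to $\psi=tb$, with $b$ a bump of size $w$ and $r=\max(1,w/t)$. Let $k_0$ be constant on each $r$-cell and equal to $\lfloor tb\rfloor$ at its center. Put $k=\sum_ik_0(i)1_{P_i}$, with mean $\bar k$. Then

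$$tb\equiv(tb-\bar k)-(k-\bar k).$$

The fluctuation $k-\bar k$ vanishes away from the cell faces. A partition of unity puts it in the form of the second sum in (12), with area $tw^2$. Successive differences in the list $tb,\ \eta_r*k_0,\dots,\eta_{r'}*k_0,\ \bar k$ each have area $tw^2$. If $r'<1$, stop at $k_0$. If $t\ge w$, simply reduce modulo 1 at each site. Hence $tb$ has area $tw^2\ln N$.

Lemma 2 now gives $H_N\lesssim[H\ln(N\mathcal H)]^{2/3}$, that is, $\mathcal H\lesssim[\mathcal H(1+\ln\mathcal H)]^{2/3}$. As $\mathcal H$ is finite,

$$H_N\lesssim\ln^2N .\tag{20}$$

We are now in a position to move a dislocation. Let $m$ take values in $\{0,\pm1\}$, with $\|m\|_1\le A$ and line length $|\partial m|=\|\nabla m\|_1$. For $p\le A\le4^Np$ we claim the *area law*

$$\mathbb P\Big(|\Delta_{h_m}F|>C\ln^3N\,\big[\sqrt{pA}+|\partial m|/N^3\big]\Big)\le2e^{-p}.\tag{21}$$

Up to iterated logarithms, this is the scaling assumed in Ref. [5].

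By conditioning on either tail, it suffices to bound $|E\Delta_{h_m}F|$. Put $r\asymp\sqrt{A/p}$. Multiplying $p$ and $A$ by a common factor, we may assume that $|\partial m|\le P:=N^3A/r$. Cut $h_m$ smoothly into a part $h^0$ in $|z|\lesssim r$, and parts $h^R$ at $|z|\asymp R$ for $R\ge r$.

By (4), $h^R$ is a sum of bumps of size $R$, with bounded weights whose total is $\lesssim A/R^2$. Use (7) in both directions, and (8) with $\tau=(pR^2/A)^{1/3}$. This gives

$$|E\Delta_{h^R}F|\lesssim\ln^2(3+\ln R)\,(pA^2/R)^{1/3},\tag{22}$$

which sums to $O(\ln^2N\sqrt{pA})$.

The near part $h^0$ satisfies the hypothesis of Lemma 3, so it remains to show that it has area $A\ln N$. In the layer at height $z$, (4) implies

$$\|h_m-\tfrac12\operatorname{sgn}(z)\,m\|_1+z^2\|\nabla^2h_m\|_1\lesssim\min(A,\ N|z|P).\tag{23}$$

In particular each octave of (9) has area $O(A)$, which suffices if $r'<1$.

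Otherwise, let $m_0$ be the median of $m$ on each $r'$-square, and let $\tilde m$ be $m_0$ smoothed on scale $r'$. Both are within $O(r'P)$ of $m$ in $\ell^1$. Moreover $|\partial m_0|\lesssim P$ and $\|m_0\|_1\le2A$. Let $\theta=1_{z>0}$, and let $k$ be the sum of the $1_{P_i}$ over points $i$ above the plane, with mean $\bar k$. Adding the integer function $m_0(k-\theta)$ gives

$$h^0\equiv v+(m_0-\tilde m)(k-\theta)+\tilde m(k-\bar k),\qquad v=h^0+\tilde m(\bar k-\theta).$$

The last term has the form of the second sum in (12). The middle term has total variation $O(r'P)$, and hence area $O(Nr'P)\lesssim A$.

In $v$, the $O(\ln N)$ octaves above $r'$ contribute $O(A)$ each. For $s<r'$, use second derivatives where $|z|\gg s$. Where $|z|\lesssim s$, compare $v$ with the smooth function $\tilde m(\bar k-\frac12)$. By (23),

$$\|v_s\|_1/s\lesssim N^2r'P+As/r' .$$

These terms sum to $O(A)$. Equations (19) and (20) now prove (21).

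Next, we optimize over shapes. The method follows the coarse-graining and multiscale arguments of Refs. [8,15].

Let $\mathcal B_\ell$ consist of the finite sets $B\subset\mathbb Z^2$ with $Q(1_B)\le\ell$ whose boundary edges can be visited by a tour from the origin with $\sum|\text{step}|^{1/8}\le\ell$. Any $j$ boundary points, listed in tour order, have steps obeying the same bound. The number of such lists is at most

$$e^j\Big[\sum_de^{-(j/\ell)|d|^{1/8}}\Big]^j\le(C\ell/j)^{Cj}.\tag{24}$$

In particular, $|\mathcal B_\ell|\le e^{C\ell}$. Writing $h_B=h_{1_B}$, we show that for $g\le g_0(\varepsilon)$ and all $\ell\ge1$,

$$\mathbb P\Big(\max_{B\in\mathcal B_\ell}|\Delta_{\pm h_B}F|>\varepsilon\ell\Big)\le\varepsilon\,e^{-(\ln\ell)^{3/2}}.\tag{25}$$

The coarse perimeter $\mathcal P_k=2^{-k}\sum_{i=1,2}\|1_B(\cdot+2^ke_i)-1_B\|_1$ is nonincreasing in $k$. Plancherel's theorem gives $\sum_k\mathcal P_k\lesssim Q(1_B)$, so $\mathcal P_k\lesssim\ell/k$. This is where the logarithm in the elastic energy enters.

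For dyadic $K\ge K_0$, let $B_K$ be the union of the $2^K$-squares that are more than half filled by $B$. Its perimeter is at most $P=C\ell/K$, and it differs from $B$ by an area $O(2^KP)$. It is empty once $2^K>P$. We pass from $B_K$ to $B_{2K}$ through polygons.

For $K\le k\le2K$, mark vertices on each boundary curve of $B_K$ at arclength multiples of $2^k$. Let $d_k\ge0$ be the total length lost from level $k$ to level $k+1$. Let $c_k$ count the curves longer than $2^k$. Then

$$\sum_kd_k\le P,\qquad\sum_k2^kc_k\lesssim P .$$

Round the vertices to a grid of mesh $2^k/K^4$, and keep the sites of positive winding number. Heron's formula and Cauchy–Schwarz bound the area between successive sets by

$$A_k\lesssim2^k\big(\sqrt{Pd_k}+P/K^4\big).$$

Each vertex has $K^{O(1)}$ positions given the previous one, and (24) counts the starting vertices. For given $c_k$, the logarithm of the number of successive pairs is therefore at most

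$$p_k=C\big(2^{-k}P\ln K+Kc_k\big).$$

Hölder's inequality yields

$$\sum_k\sqrt{p_kA_k}\lesssim PK^{3/4}\sqrt{\ln K}.\tag{26}$$

The last step, from level $2K$ to $B_{2K}$, has area $O(4^KP)$ and entropy $O(K4^{-K}P)$. It adds only $O(P\sqrt K)$.

Apply (21) to every possible step, with $N=2K+O(1)$, $p=2p_k+p_0$ and $A=A_k+p$, where $p_0=C(\ln\ell)^{3/2}$. Shifting the base point does not change the law of an increment. Nontrivial steps occur only if $\ell\gtrsim2^{K_0}$, so for large $K_0$ the union bound fits within (25). Outside the exceptional event, the total of all the steps is

$$\lesssim\ell\sum_{K\ge K_0}K^{-1/4}(\ln K)^{7/2}+\ell\,(\ln\ell)^{-1/4}(\ln\ln\ell)^3 .$$

The second term accounts for $p_0$. Choose $K_0$ so that this total is below $\varepsilon\ell/2$.

There remains $m=1_B-1_{B_{K_0}}$. For this step we may take $p$ and $A$ to be $\ell$ times constants depending on $\varepsilon$. By (22), the part of $h_m$ beyond a large fixed depth $R_0$ contributes less than $\varepsilon\ell/4$, simultaneously for all $B$, with the required probability. The rest contributes at most $CgR_0A$, which is below $\varepsilon\ell/4$ for small $g$. This proves (25).

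For loops of length at most $L$ around the origin we may instead take $P=CL$ throughout, and use (21) for the first step too. Then (26) shows, at *any* pinning strength and with probability tending to one, that

$$\max_B|\Delta_{h_B}F|\lesssim L(\ln L)^{3/4}(\ln\ln L)^{7/2}.\tag{27}$$

This is smaller than the elastic energy $L\ln L$ of an extended loop.

Finally, we turn to the interacting gas. Take a finitely supported slip $n$ for which $\mathcal E_L$ occurs, say with positive sign. We look for a set $B$ on which lowering $n$ by one releases a large energy.

Split the boundary of $\{n\ge1\}$ into noncrossing contours $\mathcal C$. The *ring* of $\mathcal C$ consists of the sites for which $\mathcal C$ is the innermost surrounding contour. With $v_x=|n_x-\frac12|$, assign to $\mathcal C$ the size

$$s(\mathcal C)=|\mathcal C|+\Big(\sum_{\rm ring}v_x\Big)^{1/7}.$$

Following Fröhlich and Spencer [16], group the contours into clusters, with sizes adding. Merge two clusters whenever their distance is at most $M_0\min(s,s')^4$, where $M_0$ is a large constant.

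A cluster has diameter at most $2M_0s^5$. Induction on the mergers gives $\sum\sqrt{\min(s,s')}\le2(s-\sqrt s)$, so the cluster has a tour with $\sum|\text{step}|^{1/8}\lesssim s$.

Among the clusters within distance $10M_0s^5$ of the origin, choose one of maximal size $s$. The event $\mathcal E_L$ implies $s\ge L^{1/7}$. Every other cluster, of size $s'$, lies at distance at least $M_0s'^4/16$ from the chosen one. For $s'<2s$ this follows from the merging rule, and for $s'\ge2s$ from maximality. In particular, no contour of another cluster surrounds a chosen contour.

Let $B$ be the set of sites surrounded by an odd number of chosen contours. It differs from $\{n\ge1\}$ only in rings of other clusters. Put $w_x=\sum_y\Phi(x-y)|1_B(x)-1_B(y)|$. By (5),

$$Q(n;1_B)=\sum_x\pm v_xw_x,\qquad\mathcal G:=\sum_xv_xw_x\ge Q(1_B),$$

where the minus sign occurs exactly where $B$ and $\{n\ge1\}$ differ.

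To bound the negative terms, replace $\Phi$ by $C|x|^{-3}$ and call the resulting weight $w^0$. Then $\sum_xw^0_x\lesssim Q(1_B)$, since both symbols are of order $|q|$. The rings of a cluster of size $s'$ have $\sum v_x\le s'^7$. Around the ring site where $w^0$ is largest, $w^0$ stays comparable on a disk of radius $cM_0s'^4$. These disks are disjoint within each dyadic class of $s'$. The negative terms therefore total

$$\lesssim Q(1_B)\sum_{s'\ \rm dyadic}\frac{s'^7}{M_0^2s'^8}\lesssim\frac{Q(1_B)}{M_0^2}.$$

For large $M_0$, the released energy is thus

$$Q(n;1_B)-\tfrac12Q(1_B)\ge\mathcal G/4 .\tag{28}$$

In the ring of a chosen contour, $w_x\gtrsim|\mathcal C|^{-6}$. Also $Q(1_B)\gtrsim\sum|\mathcal C|$. Young's inequality then gives $\mathcal G\gtrsim s$. Hence $B\in\mathcal B_\ell$ for some dyadic $\ell\asymp\mathcal G$ with $\ell\ge L^{1/7}$.

Apply (6) with $(\psi,m)=(h_B,1_B)$, for which $D(\phi,n;\psi,m)=Q(n;1_B)$. Outside the disorder event in (25), the thermal probability that some $B\in\mathcal B_\ell$ releases an energy $c\ell$ is at most

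$$e^{C\ell-(c-2\varepsilon)\ell/T}.$$

We use this bound in a finite square of the contact plane. There the free energy converges to $F$ uniformly in $a$, which accounts for the extra $\varepsilon$. Summing over dyadic $\ell\ge L^{1/7}$, with $\varepsilon$ and $T$ small, gives (3). The bound survives the limit because $\mathcal E_L$ is an increasing union of local events. This completes the proof of the theorem.

The condition on the disorder has a simple meaning. For sinusoidal pinning, the Larkin length is $\ell_\perp\sim l_\perp/g^2$, where $l_\perp$ is the layer spacing. The hypothesis $g\le g_0$ then reads

$$\ell_\perp>c_L\,l_\perp ,\tag{29}$$

with $c_L$ independent of the sample size and of $T\le T_0$. This is the form of the Lindemann criterion proposed in Ref. [3], obtained here as a sufficient condition and without a variational approximation. By (3), all moments of the slip are bounded and there are no infinite dislocation lines. The stretched exponential in $\ln L$ is of the type anticipated in Ref. [5].

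In summary, two randomly pinned elastic halves lock across a plane containing an unrestricted gas of dislocation loops. The reason is the area law (21), which holds in the presence of the other loops and at any pinning strength. The result has three limitations. The constants depend on $\kappa$, and the strictly nearest-neighbor case $\kappa=0$ is not covered. We do not compute $c_L$ or describe the regime in which (29) fails. Dislocations are confined to one plane, as in the stability argument of Ref. [3], so the problem with loops throughout the bulk remains open.

**References**

[1] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970).

[2] T. Nattermann, Phys. Rev. Lett. **64**, 2454 (1990); T. Giamarchi and P. Le Doussal, Phys. Rev. B **52**, 1242 (1995).

[3] J. Kierfeld, T. Nattermann, and T. Hwa, arXiv:cond-mat/9512101.

[4] D. Carpentier, P. Le Doussal, and T. Giamarchi, Europhys. Lett. **35**, 379 (1996); J. Kierfeld, arXiv:cond-mat/9609045.

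[5] D. S. Fisher, Phys. Rev. Lett. **78**, 1964 (1997).

[6] M. J. P. Gingras and D. A. Huse, Phys. Rev. B **53**, 15193 (1996); D. McNamara, A. A. Middleton, and C. Zeng, arXiv:cond-mat/9905058.

[7] B. Dembin, D. Elboim, D. Hadas, and R. Peled, arXiv:2401.06768.

[8] J. Ding, F. Huang, and J. Maia, arXiv:2412.19281; see also L. Affonso, R. Bissacot, and J. Maia, arXiv:2307.14150.

[9] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[10] U. Schulz, J. Villain, E. Brézin, and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[11] P. Raghavan and C. D. Thompson, Combinatorica **7**, 365 (1987); J. Beck, Acta Math. **159**, 1 (1987).

[12] B. Bercu and A. Touati, Ann. Appl. Probab. **18**, 1848 (2008).

[13] K. Murota, *Discrete Convex Analysis* (SIAM, 2003); S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

[14] N. Gozlan, C. Roberto, P.-M. Samson, and P. Tetali, arXiv:1905.04038; B. A. Slomka, arXiv:2008.00738.

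[15] D. S. Fisher, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 863 (1984); T. Leighton and P. Shor, Combinatorica **9**, 161 (1989); J. Ding and M. Wirth, Duke Math. J. **172**, 1781 (2023).

[16] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).
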